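\documentclass[a4paper]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[all,cmtip]{xy}
\usepackage[margin=1in]{geometry}
\swapnumbers
\theoremstyle{definition}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Def}{Def}
\DeclareMathOperator{\CC}{CC}
\newcommand{\id}{\operatorname{id}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\mi}{\mathsf{i}}
\newcommand{\mpr}{\mathsf{p}}
\newcommand{\mh}{\mathsf{h}}
\title[The $\operatorname{Ext}$-algebra of standard modules as a deformation]{The $\operatorname{Ext}$-algebra of standard modules as a deformation of a dual extension algebra}
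\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We determine the $A_\infty$-structure on the $\Ext$-algebra of standard modules over the dual extension algebra of two arbitrary directed algebras $B$ and $A$: it is the dual extension of the $A_\infty$-algebra $\Ext_B^\ast(\LL,\LL)$ with $A$. This removes the hypothesis from a theorem of Thuresson. We then treat every quasi-hereditary algebra with an exact Borel subalgebra. Its standard modules are governed by an explicit deformation of such a dual extension, and we obtain a bijection between the algebras and the gauge classes of deformations. As an application, we give a closed formula for the regular exact Borel subalgebra associated to a dual extension algebra.
\end{abstract}
\maketitle

\section{Introduction}
Quasi-hereditary algebras, which go back to Cline, Parshall and Scott \cite{CPS}, are the finite-dimensional algebras behind highest weight theory. Such an algebra $\Lambda$ comes with standard modules $\Delta(1),\dots,\Delta(n)$, and it is determined up to Morita equivalence by the exact category $\mathcal{F}(\Delta)$ of modules filtered by them \cite{DR}. This category is in turn encoded in the $A_\infty$-algebra $\Ext^\ast_\Lambda(\Delta,\Delta)$, where $\Delta=\bigoplus_i\Delta(i)$. Koenig, K\"ulshammer and Ovsienko \cite{KKO} used that $A_\infty$-algebra to build a directed box, and so proved that $\Lambda$ is Morita equivalent to an algebra with a regular exact Borel subalgebra. To carry out their construction, one has to know the higher multiplications. These have been computed for few families of algebras; see, for instance, \cite{KS}.

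In \cite{Thu}, Thuresson considered the dual extension algebra $\Lambda=\cA(B,A^{\op})$ of two directed algebras, a construction due to Xi \cite{Xi}. He proved that $\Ext_\Lambda^\ast(\Delta,\Delta)$ is, as a graded algebra, the dual extension of $E=\Ext_B^\ast(\LL,\LL)$ with $A$, where $\LL$ is the sum of the simple $B$-modules. Under a technical assumption on $B$, and for arguments of positive degree, he also expressed the higher multiplications through the auxiliary maps of Merkulov's construction for $B$.

Dual extension algebras are the simplest algebras with a \emph{triangular decomposition} $\Lambda\cong A^{\op}\otimes B$, also called a Cartan or Reedy decomposition \cite{Koe2,CDK}. This larger class contains the twisted double incidence algebras of \cite{DX} and, by \cite{RR}, all quasi-hereditary monomial algebras. Larger still is the class of algebras with an exact Borel subalgebra \cite{Koe1}, which meets every Morita class of quasi-hereditary algebras. The aim of this article is to extend Thuresson's theorem to that entire class.

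Our main results are as follows. Tensor products are taken over $S=K^n$, and $\bar A$ is the radical of $A$.
\begin{enumerate}[label=(\Alph*)]
\item Let $\Lambda=\cA(B,A^{\op})$, with no assumption on the directed algebras $B$ and $A$. Given any strictly unital minimal model on $E$, the $A_\infty$-structure on $\Ext_\Lambda^\ast(\Delta,\Delta)=A\otimes E$ is
\[m_k(a\varepsilon_1,\varepsilon_2,\dots,\varepsilon_k)=a\,m_k(\varepsilon_1,\dots,\varepsilon_k),\qquad m_2(a,x)=ax,\]
with all other multiplications involving an argument from $\bar A\otimes E$ equal to zero (Theorem~\ref{thm:A}). We denote this $A_\infty$-algebra by $\cA(E,A)$.

\item Let $\Lambda$ have an exact Borel subalgebra $B$. We construct an explicit $A_\infty$-structure $X_\Lambda$ on $A\otimes E$ which computes the $A_\infty$-algebra $\Ext_\Lambda^\ast(\Delta,\Delta)$. Here, $A^{\op}$ is the other factor if $\Lambda$ has a triangular decomposition; in general, it is the space $\Delta$, made into an algebra with radical square zero. For suitable weights on $A$, the multiplications of $X_\Lambda$ are those of (A) plus terms of lower weight. Conversely, every such deformation occurs, and it occurs exactly once. In particular, $\Lambda\mapsto X_\Lambda$ is a bijection
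\[\left\{\begin{array}{c}\text{multiplications on }A^{\op}\otimes B\text{ for which}\\ \text{this is a triangular decomposition}\end{array}\right\}\longrightarrow
\left\{\begin{array}{c}\text{deformations of }\cA(E,A),\\ \text{up to gauge equivalence}\end{array}\right\},\]
and there is a corresponding bijection for arbitrary exact Borel subalgebras (Theorem~\ref{thm:B}).

\item We find the exact range of validity of both parts of Thuresson's result. For an exact Borel subalgebra $B$, the factorization $\Ext_\Lambda^\ast(\Delta,\Delta)=\End_\Lambda(\Delta)\otimes E$ holds if and only if $\Delta$ is semisimple over $B$ (Proposition~\ref{prop:minimal}). The formulae in (A) hold, up to quasi-isomorphism, only for algebras Morita equivalent to $\cA(B,A^{\op})$ (Corollary~\ref{cor:converse}).

\item We describe the regular exact Borel subalgebra associated to any dual extension algebra as an explicit tensor algebra over $B$ (Theorem~\ref{thm:box}). In \cite{Thu}, it is computed for truncated path algebras of type $\mathbb{A}$.
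\end{enumerate}
The lower terms in (B) are given by a finite recursion in the multiplication of $\Lambda$, and not by a closed formula. Example~\ref{ex:square} shows that they cannot be recovered from $A$, $B$ and the Yoneda algebra.

Several ideas are borrowed. The proof of (A) rests on an observation from \cite{Thu}, namely that a radical homomorphism between standard modules lifts to a chain map with a single component; see also Remark~\ref{rem:assumption}. Transfer of $A_\infty$-structures compatible with induction appears in \cite{KM} and \cite{Thu}. The comparison of deformations by restricting Hochschild cochains follows Keller \cite{Kel03} and Lowen and Van den Bergh \cite{LV}. To our knowledge, the description of algebras with an exact Borel subalgebra as deformations of dual extension algebras, and the resulting classification, are new.

In Section 2, we set up notation. Section 3 contains the construction of $X_\Lambda$, and in Section 4 we prove (A). Section 5 is devoted to (B) and its consequences. In Section 6, we give examples and prove (D).

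\section{Notation and setup}
The field $K$ is algebraically closed, and modules are left modules. Let $S=Ke_1\times\dots\times Ke_n$ and $\otimes=\otimes_S$. A finite-dimensional algebra $B\supset S$ is \emph{directed} if $B=S\oplus\bigoplus_{i<j}e_jBe_i$. Paths are composed from right to left. Throughout, $B$ and $A$ are directed and $C=A^{\op}$. The radicals of $B$, $A$ and $C$ are denoted by $J$, $\bar A$ and $\bar C$. We put $\LL=B/J$ and $E=\Ext^\ast_B(\LL,\LL)$.

Let $\Lambda$ be quasi-hereditary with respect to the order $1<\dots<n$. A directed subalgebra $B\subset\Lambda$ is an \emph{exact Borel subalgebra} if $\Lambda\otimes_B-$ is exact and sends the simple module $\LL e_i$ to $\Delta(i)$ for each $i$. It will be convenient to place all such algebras on a fixed vector space.

\begin{definition}
A \emph{Borel product} on $C\otimes B$ is an associative multiplication with unit $1\otimes1$, such that
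\[(e_j\otimes 1)(c\otimes b)=e_jc\otimes b\quad\text{and}\quad(c\otimes b)(1\otimes b')=c\otimes bb'.\]
It is \emph{triangular} if, moreover, $(c\otimes1)(c'\otimes1)=cc'\otimes1$. We identify $c$ with $c\otimes1$ and $b$ with $1\otimes b$. The \emph{dual extension algebra} $\Lambda_0=\cA(B,A^{\op})$ is given by the triangular product with $J\bar C=0$.
\end{definition}

Thus, the triangular products are the triangular decompositions with factors $C$ and $B$. The notion of a Borel product depends only on the $S$-bimodule underlying $C$. The next lemma is standard; compare \cite{Koe1,Koe2,CDK}.

\begin{lemma}\label{lem:borel}
A Borel product on $C\otimes B$ defines a quasi-hereditary algebra $\Lambda$ with exact Borel subalgebra $B$ and with $\Delta(i)=\Lambda e_i/\Lambda Je_i\cong Ce_i$. Every quasi-hereditary algebra with exact Borel subalgebra $B$ arises in this way, for some $A$ with $\bar A^2=0$.
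\end{lemma}
\begin{proof}
Put $\eta_k=e_k+\dots+e_n$ and $I_k=C\eta_k\otimes\eta_kB$. By directedness, $\Lambda\eta_k$ and $\eta_k\Lambda$ lie in $I_k$. It follows that $I_k$ is a left ideal, then that it is a right ideal, and so $I_k=\Lambda\eta_k\Lambda$. For $\Gamma=\Lambda/I_{k+1}$, we have $\Gamma e_k\cong Ce_k$, $e_k\Gamma\cong e_kB$ and $e_k\Gamma e_k=K$, and the multiplication $\Gamma e_k\otimes_Ke_k\Gamma\to I_k/I_{k+1}$ is bijective. Hence the $I_k$ form a heredity chain, with standard modules $\Gamma e_k=\Lambda e_k/\Lambda Je_k$. Induction is exact, since $C\otimes B$ is a projective right $B$-module.

Conversely, let $B\subset\Lambda$ be an exact Borel subalgebra. The module $\Lambda e_j$ is filtered by one copy of $\Delta(j)$ and by modules $\Delta(k)$ with $k>j$. Therefore, $e_j\Delta(i)=\Hom_\Lambda(\Lambda e_j,\Delta(i))$ is zero for $j>i$ and is spanned by $e_i$ for $j=i$. Choose an $S$-bimodule complement $C\supset S$ of $\Lambda J$ in $\Lambda$. Then $C=S\oplus\bar C$ with $\bar C=\bigoplus_{j<i}e_jCe_i$. The multiplication $C\otimes B\to\Lambda$ is a projective cover of a projective right $B$-module, so it is bijective. Finally, make $C$ into an algebra by declaring that $\bar C^2=0$.
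\end{proof}

We regard an $A_\infty$-algebra $X$ over $S$ as an $A_\infty$-category with objects $1,\dots,n$, in which $e_jXe_i$ is the space of morphisms from $i$ to $j$. All $A_\infty$-morphisms are the identity on objects. A \emph{$\Delta$-model} of $\Lambda$ is an $A_\infty$-algebra quasi-isomorphic to the dg endomorphism algebra of a projective resolution of $\Delta$. A $\Delta$-model is \emph{minimal} if $m_1=0$. It is then what is usually called the $A_\infty$-structure on $\Ext_\Lambda^\ast(\Delta,\Delta)$. Two strictly unital minimal models are related by a strictly unital $A_\infty$-isomorphism \cite{LH}. We use Merkulov's construction in the following form.

\begin{theorem}\label{thm:merkulov}\cite{Mer,Mar,LPWZ}
Let $(\cD,\partial)$ be a dg category. Let $\mi:X\to\cD$ and $\mpr:\cD\to X$ be chain maps, and let $\mh:\cD\to\cD$ have degree $-1$. Suppose that these maps preserve source and target and form a \emph{contraction}, that is,
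\[\mpr\mi=\id,\qquad\id-\mi\mpr=\partial\mh+\mh\partial,\qquad\mh^2=0,\quad\mh\mi=0,\quad\mpr\mh=0.\]
Let $\lambda_2$ be composition, let $\mh\lambda_1$ stand for $-\id$, and put
\begin{equation}\label{eq:merkulov}
\lambda_k=\sum_{r+t=k}(-1)^{t+1}\lambda_2(\mh\lambda_r\otimes\mh\lambda_t),\qquad m_k=\mpr\lambda_k\mi^{\otimes k}\qquad(k\geq2).
\end{equation}
Together with the differential $m_1$ of $X$, the maps $m_k$ form an $A_\infty$-structure, and $\mi$ extends to a quasi-isomorphism. The structure is strictly unital if the identities of $\cD$ lie in the image of $\mi$.
\end{theorem}

\section{Extensions between standard modules}
In this section, we construct a $\Delta$-model for every Borel product on $C\otimes B$. All choices are made once, over $B$.

Let $(P,d)$ be the minimal projective resolution of $\LL$. It is bounded, since $B$ is directed. Write $P_j=B\otimes V_j$ and $V=\bigoplus_jV_j$, where the $V_j$ are $S$-bimodules, $V_0=S$, and $Pe_i$ resolves $\LL e_i$. Then $d(V)\subset JP$ and $E=\Hom_S(V,S)$, the space of left $S$-linear maps. Let $\pi:P\to S$ be the augmentation and $\iota:S\to P_0$ the inclusion. Since $dP_{j+1}\subset JP_j$, we may choose a bimodule complement $L_j\supset V_j$ of $dP_{j+1}$ in $P_j$. Let $s$ be zero on $L_j$, and let it be the inverse of $d:L_{j+1}\to dP_{j+1}$ on $dP_{j+1}$. Then
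\begin{equation}\label{eq:s}
ds+sd=\id-\iota\pi,\qquad s^2=0,\quad s\iota=0,\quad\pi s=0,\quad s(V)=0.
\end{equation}

Now let $\Lambda$ be given by a Borel product. The complex
\[Q=\Lambda\otimes_BP=\Lambda\otimes V=C\otimes P\]
is a projective resolution of $\Delta=C$. We keep the names $d,\pi,\iota,s$ for the maps obtained by applying $C\otimes-$. They satisfy \eqref{eq:s}. The maps $d$ and $\pi$ are $\Lambda$-linear, while $\iota$ and $s$ are $S$-bilinear. Put
\[\cD=\End_\Lambda(Q)=\Hom_S(V,C\otimes P),\qquad X=\Hom_\Lambda(Q,\Delta)=\Hom_S(V,C)=A\otimes E.\]
In the last identification, $a\varepsilon=a\otimes\varepsilon$ sends $v\in V$ to $\varepsilon(v)c$, where $c\in C$ is the element corresponding to $a\in A$.

The differential of $\cD$ is $\partial=d_\ast+\delta$, where $d_\ast f=df$ and $\delta f=-(-1)^{|f|}fd$. The formula for $\delta$ also defines the differential of $X$. For $f\in\cD$ and $x\in X$, let $s_\ast f$ and $\iota_\ast x$ be the $\Lambda$-linear endomorphisms of $Q$ which agree on $V$ with $sf$ and $\iota x$, respectively. Define
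\begin{equation}\label{eq:contraction}
\mpr f=\pi f,\qquad\mi=\sum_{r\geq0}(-s_\ast\delta)^r\iota_\ast,\qquad\mh=\sum_{r\geq0}(-s_\ast\delta)^rs_\ast.
\end{equation}
The sums are finite, because $s_\ast\delta$ maps $\Hom_\Lambda(Q_j,Q)$ into $\Hom_\Lambda(Q_{j+1},Q)$.

\begin{proposition}\label{prop:model}
The maps \eqref{eq:contraction} form a contraction of $(\cD,\partial)$ onto $(X,\delta)$. The resulting $A_\infty$-algebra $X_\Lambda$ is a strictly unital $\Delta$-model of $\Lambda$, with the following properties.
\begin{enumerate}[label=$(\roman*)$]
\item For $k\geq2$, we have $m_k(x_1,\dots,x_k)=\pm\,x_1\circ\mh\lambda_{k-1}(\mi x_2,\dots,\mi x_k)$, where the sign depends only on $k$ and $|x_1|$. In particular, $m_k$ is $\End_\Lambda(\Delta)$-linear in its first argument.
\item The subspace $E\subset A\otimes E$ is closed under all $m_k$, and the induced structure is the minimal model $X_B$ obtained for $\Lambda=B$.
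\end{enumerate}
\end{proposition}
\begin{proof}
By \eqref{eq:s}, the maps $\iota_\ast$, $\mpr$ and $s_\ast$ form a contraction of $(\cD,d_\ast)$ onto $(X,0)$. The perturbation lemma \cite{Cra} turns it into a contraction of $(\cD,d_\ast+\delta)$. The new inclusion and homotopy are $\mi$ and $\mh$, the new projection is $\sum_r\mpr(-\delta s_\ast)^r$, and the new differential on $X$ is $\mpr\delta\mi$. As $\mpr\delta=\delta\mpr$ and $\mpr s_\ast=0$, the last two maps are $\mpr$ and $\delta$. If $u$ is the projection of $Q$ onto $Qe_i$, then $\partial u=0$, and $s_\ast u=0$ because $s(V)=0$. Hence $u=\mi\mpr u$, which gives strict unitality.

We have $\mpr(fg)=(\mpr f)g$ and $\mpr\mh=0$. Therefore, $\mpr$ annihilates all terms with $r\geq2$ in the sum \eqref{eq:merkulov}, and $(i)$ follows. Induction defines a homomorphism of dg algebras $\End_B(P)\to\cD$, which is compatible with $\delta$, $s_\ast$, $\iota_\ast$ and $\mpr$. This proves $(ii)$.
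\end{proof}

\begin{proposition}\label{prop:minimal}
The following are equivalent.
\begin{enumerate}[label=$(\roman*)$]
\item The model $X_\Lambda$ is minimal.
\item We have $J\Delta=0$.
\item The Yoneda product $\End_\Lambda(\Delta)\otimes E\to\Ext^\ast_\Lambda(\Delta,\Delta)$ is bijective.
\item The map in $(iii)$ is injective in degree one.
\end{enumerate}
\end{proposition}
\begin{proof}
Since $d(V)\subset JP$, condition $(ii)$ implies $(i)$. If $m_1$ vanishes in degree zero, then $d(V_1)$ annihilates $\Delta$. As $Bd(V_1)=J$, this gives $(ii)$.

Let $U$ be the socle of $\Delta$ as a $B$-module. By adjunction, the map in $(iii)$ is the map $\Ext_B^\ast(\LL,U)\to\Ext_B^\ast(\LL,\Delta)$ induced by inclusion. It is bijective if $U=\Delta$. By the long exact sequence, its kernel in degree one is $\Hom_B(\LL,\Delta/U)$, which vanishes only if $U=\Delta$.
\end{proof}

\section{$A_\infty$-structure over dual extension algebras}
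We now evaluate the construction for $\Lambda=\Lambda_0$. Write $A\otimes E=E\oplus N$, where $N=\bar A\otimes E$.

\begin{definition}\label{def:Ainf}
Given a strictly unital minimal model on $E$, let $\cA(E,A)$ be the space $A\otimes E$ with $m_1=0$ and with the following multiplications, for $k\geq2$.
\begin{enumerate}[label=$(\roman*)$]
\item $m_k(a\varepsilon_1,\varepsilon_2,\dots,\varepsilon_k)=a\,m_k(\varepsilon_1,\dots,\varepsilon_k)$ for $a\in A$ and $\varepsilon_1,\dots,\varepsilon_k\in E$.
\item $m_2(a,x)=ax$ for $a\in A$ and $x\in N$.
\item $m_k(x_1,\dots,x_k)=0$ if $x_t\in N$ for some $t\geq2$, provided that $k\geq3$ or $|x_1|>0$.
\end{enumerate}
\end{definition}

These rules cover all arguments, including those of degree zero. A multiplication with an argument in $N$ takes its value in $N$.

\begin{lemma}\label{lem:functorial}
Let $f:E\to E'$ be a strictly unital $A_\infty$-isomorphism between two such models. If $\cA(E,A)$ is an $A_\infty$-algebra, then so is $\cA(E',A)$, and the two are isomorphic.
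\end{lemma}
\begin{proof}
Put $g_k(a\varepsilon_1,\varepsilon_2,\dots,\varepsilon_k)=af_k(\varepsilon_1,\dots,\varepsilon_k)$, and let $g_k$ vanish if an argument other than the first lies in $N$. Since $g_1$ is bijective, it suffices to check the identities for an $A_\infty$-morphism. Suppressing signs, these read
\[\sum g_j(x_1,\dots,m_r(\dots),\dots,x_k)=\sum m_j\big(g_{r_1}(x_1,\dots),\dots,g_{r_j}(\dots,x_k)\big).\]
If $x_1=a\varepsilon_1$ and $x_2,\dots,x_k\in E$, this is the identity for $f$, multiplied by $a$. So let $x_t\in N$ for some $t\geq2$.

Suppose that $|x_1|=0$. By strict unitality, only the terms $g_{k-1}(m_2(x_1,x_2),x_3,\dots,x_k)$ and $m_2(x_1,g_{k-1}(x_2,\dots,x_k))$ remain. They carry the same sign, and both equal $x_1g_{k-1}(x_2,\dots,x_k)$.

Suppose that $|x_1|>0$. In each term on the left, either $g_j$ has an argument from $N$ after the first position, or $m_r$ is applied to $x_1,\dots,x_t,\dots$ and vanishes. On the right, the factor containing $x_t$ vanishes unless it begins with $x_t$, in which case it lies in $N$. By strict unitality, the first factor is zero or has positive degree. Hence both sides are zero.
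\end{proof}

\begin{theorem}\label{thm:A}
For all directed algebras $B$ and $A$, and every strictly unital minimal model on $E$, the multiplications of Definition~\ref{def:Ainf} make $\cA(E,A)$ a minimal $\Delta$-model of $\Lambda_0=\cA(B,A^{\op})$. For the model $X_B$, we have $X_{\Lambda_0}=\cA(E,A)$.
\end{theorem}
\begin{proof}
By Lemma~\ref{lem:functorial}, it is enough to prove the last statement. We have $J\Delta=0$, so $m_1=0$, and $A=\End_{\Lambda_0}(\Delta)$ acts on $\Delta=C$ by right multiplication. Rules $(i)$ and $(ii)$ of Definition~\ref{def:Ainf} now follow from Proposition~\ref{prop:model} and strict unitality.

For $(iii)$, note that $\bar C$ is a left ideal of $\Lambda_0$, because $J\bar C=0$. Thus, $\iota$ is $\Lambda_0$-linear on the submodule $\bar C\subset\Delta$. The space $N$ consists of the homomorphisms $Q\to\bar C$. For $x\in N$, it follows that $\iota_\ast x=\iota x$. Since $xd=0$, we obtain $\mi x=\iota x$. Consequently,
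\begin{equation}\label{eq:ideal}
(\mi x)f=\mi(xf)\in\mi(N)\ \text{ for all }f\in\cD,\qquad f(\mi x)=0\ \text{ if }|f|>0.
\end{equation}
The second equality holds because $\mi x$ has its image in $Q_0$. It gives $(iii)$ for $k=2$.

By strict unitality, we may assume that each $x_t$ lies in $N$ or in $E^{>0}$. We claim that if $k\geq2$ and at least one $x_t$ lies in $N$, then
\[\lambda_k(\mi x_1,\dots,\mi x_k)\in\mi(N),\]
and that this element vanishes unless $x_1\in N$ and either $k=2$ or $x_2,\dots,x_k\in E^{>0}$. The claim implies $(iii)$.

We argue by induction on $k$. Consider a non-zero term in the sum \eqref{eq:merkulov}. Since $\mh\mi=0$, the induction hypothesis shows that each of its two factors is of one of two kinds. Either it is $\pm\mi x_t$ with $x_t\in N$, or it is $\mh\lambda_r$ applied to arguments from $E^{>0}$. A factor of the second kind has degree at least $r+(1-r)=1$. At least one factor is of the first kind. By the second part of \eqref{eq:ideal}, the left factor must be of the first kind. Hence $x_1\in N$, and the right factor involves all of $x_2,\dots,x_k$. By the first part of \eqref{eq:ideal}, the product lies in $\mi(N)$. This proves the claim.
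\end{proof}

Keeping only $m_2$, we recover the isomorphism of graded algebras from \cite{Thu}. It is also shown there that $\Ext_{\Lambda_0}^\ast(\Delta,\Delta)$ is formal when $B$ is Koszul. Recall that $B$ is Koszul if and only if $E$ is formal \cite[Proposition~1]{Kel02}. We obtain the converse.

\begin{corollary}
The $A_\infty$-algebra $\Ext_{\Lambda_0}^\ast(\Delta,\Delta)$ is formal if and only if $E$ is formal.
\end{corollary}
\begin{proof}
If $E$ is formal, apply Theorem~\ref{thm:A} to the model without higher multiplications. Conversely, suppose that there is an $A_\infty$-isomorphism $\cA(E,A)\to(A\otimes E,m_2)$. We may assume that its linear part is the identity. Composing with the inclusion of $E$ and with the algebra homomorphism $A\otimes E\to E$ with kernel $N$, we get an $A_\infty$-isomorphism $E\to(E,m_2)$.
\end{proof}

\begin{remark}\label{rem:assumption}
The assumption in \cite[Section~6.2]{Thu} is that the cycles of $\End_B(P)$ have a complement consisting of maps all of whose components are radical. Read literally, it forces $B$ to be semisimple. Indeed, let $f$ be the projection onto $P_1$, and write $f=z+l$, with $z$ a cycle of degree zero and $l$ radical. Then $z$ induces zero on $\LL$, so it is null-homotopic and hence radical. Thus $P_1=0$.

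What matters is the weaker condition that the components with target $P_0$ be radical. The complement $\operatorname{im}\mh$ always satisfies it, since $\mpr\mh=0$. In this sense, Theorem~\ref{thm:A} is a repair and completion of Thuresson's theorem.
\end{remark}

\section{$A_\infty$-structure in the general case}
In this section, we compare $X_\Lambda$ with $X_{\Lambda_0}$ for an arbitrary Borel product. From now on, $E$ carries the model $X_B$.

\subsection{Weights}
Let $Z$ be an $A_\infty$-category with finitely many objects and finite-dimensional morphism spaces. Suppose that $Z$ has a second grading by non-negative integers, called \emph{weight}, which is preserved by all $m_k$. A multilinear map \emph{lowers weight} if it sends homogeneous arguments of total weight $w$ to a sum of elements of weight less than $w$.

\begin{definition}
A \emph{deformation} of $Z$ is an $A_\infty$-structure $(m'_k)_{k\geq1}$ on the same graded spaces, such that every $m'_k-m_k$ lowers weight. A \emph{gauge equivalence} is an $A_\infty$-isomorphism $f$ between deformations, such that $f_1-\id$ and all $f_k$ with $k\geq2$ lower weight. The set of gauge classes is denoted by $\Def(Z)$.
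\end{definition}

Deformations are not required to be minimal or strictly unital. If $Z$ is an ordinary algebra, placed in degree zero, then its deformations are associative multiplications.

We work in one of the following two situations. In both, $B$ and $V$ have weight zero.
\begin{enumerate}[label=(\Roman*)]
\item The algebra $A$ is arbitrary, and $e_lCe_i$ has weight $2^{n-l}-2^{n-i}$. A Borel product is called \emph{admissible} if it is triangular.
\item We have $\bar A^2=0$. The subspace $S$ has weight $0$, and $e_l\bar C$ has weight $2n-l$. Every Borel product is called \emph{admissible}.
\end{enumerate}
In either case, $C$, $\Lambda_0$ and $\cA(E,A)$ are graded by weight, and the part of $\Lambda_0$ of weight zero is $B$. Since $e_l\Lambda_0e_i=\bigoplus_{m\geq i}e_lCe_m\otimes e_mBe_i$, we also have the following property.
\begin{equation}\label{eq:lowest}
\text{For }l\leq i,\text{ the space }e_lCe_i\text{ is homogeneous, and no smaller weight occurs in }e_l\Lambda_0e_i.
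\end{equation}

\begin{proposition}\label{prop:algebras}
Every admissible product is a deformation of $\Lambda_0$, and every class in $\Def(\Lambda_0)$ contains exactly one admissible product.
\end{proposition}
\begin{proof}
Let $b\in e_jJe_l$ and $c\in e_l\bar Ce_i$, so that $l<i$ and $l<j$. For any Borel product, $bc$ lies in $e_j\Lambda$. In case (I), all weights occurring in $e_j\Lambda$ are smaller than
\[2^{n-j}\leq2^{n-l-1}\leq2^{n-l}-2^{n-i}.\]
In case (II), they are at most $2n-j<2n-l$. So, in both cases, $bc$ has lower weight than $c$.

Now consider a product $(c_1b_1)(c_2b_2)$. In case (I), it agrees with the product in $\Lambda_0$ if $b_1\in S$ or $c_2\in S$. If $b_1\in J$ and $c_2\in\bar C$, it is zero in $\Lambda_0$. In $\Lambda$, it equals $c_1(b_1c_2)b_2$, which has lower weight than the arguments. In case (II), the same argument applies if $c_1\in S$ or $c_2\in S$. If $c_1,c_2\in\bar C$, the product is zero in $\Lambda_0$, and the arguments have total weight at least $2n+2$. This exceeds every weight occurring in $\Lambda$. The first assertion follows.

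Let $\ast$ be a deformation of $\Lambda_0$. As there are no negative weights, $\ast$ restricts to the given multiplication of $B$. The operator $e_i\ast-$ on $e_i\Lambda_0$ is idempotent and unipotent, hence the identity, and the same holds on the right. The map $\Theta(c\otimes b)=c\ast b$ differs from the identity by a map which lowers weight. Therefore, $\Theta^{-1}(\Theta x\ast\Theta y)$ is a gauge equivalent deformation, and it is a Borel product by associativity of $\ast$. In case (I), it is triangular: for $c\in e_lCe_m$ and $c'\in e_mCe_i$, there is no room for terms of lower weight in the product of $c$ and $c'$, by \eqref{eq:lowest}.

Finally, a gauge equivalence between admissible products fixes $B$ pointwise, and it fixes $C$ pointwise by \eqref{eq:lowest}. Being multiplicative, it is the identity.
\end{proof}

\subsection{Restricting deformations}
Let $\CC(Y)=\prod_{k\geq0}\Hom(Y[1]^{\otimes k},Y[1])$ be the shifted Hochschild complex of an $A_\infty$-category $Y$, where only composable sequences of morphisms are used. An $A_\infty$-structure is a cochain $b$ of degree one, without a component of arity zero, such that $b\circ b=0$ for the Gerstenhaber product. The differential of $\CC(Y)$ is $[b,-]$.

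We need the Morita invariance of Hochschild cohomology. See \cite{Kel03} and \cite[Section~4]{LV} for dg categories, and \cite[Section~4]{She} for $A_\infty$-categories.

\begin{theorem}\label{thm:morita}
Let $Z$ be a full subcategory of a unital $A_\infty$-category $Y$. If every object of $Y$ lies in the triangulated subcategory generated by $Z$ in the derived category of $Y$, then the restriction $\CC(Y)\to\CC(Z)$ is a quasi-isomorphism.
\end{theorem}

The following obstruction argument is valid in any characteristic.

\begin{lemma}\label{lem:restriction}
In the situation of Theorem~\ref{thm:morita}, suppose that $Y$ is finite and graded by weight as above, and that the endomorphism space of each object is concentrated in cohomological degree zero. Then restriction is a bijection $\Def(Y)\to\Def(Z)$.
\end{lemma}
\begin{proof}
The map $\CC(Y)\to\CC(Z)$ is surjective, so its kernel $\mathcal K$ is acyclic. Each of these complexes is the product of its weight components, so $\mathcal K$ is acyclic in each weight. By the assumption on endomorphisms, cochains of degree zero or one have no component of arity zero. Write a deformation as $b=\sum_{r\geq0}b^r$, where $b^0$ is the given structure and $b^r$ lowers weight by exactly $r$. In each arity, this sum is finite.

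Let $\bar b$ be a deformation of $Z$. Suppose that we have lifted $\bar b^1,\dots,\bar b^{r-1}$ so that the equation $b\circ b=0$ holds in weights greater than $-r$. Extend $\bar b^r$ by zero to a cochain $b^r$ on $Y$, and put $b'=b^0+\dots+b^r$. The component $o$ of $b'\circ b'$ of weight $-r$ lies in $\mathcal K$. A coderivation commutes with its square, so $[b',b'\circ b']=0$, and hence $[b^0,o]=0$. Thus $o=[b^0,\kappa]$, for some $\kappa\in\mathcal K$ of degree one and weight $-r$. Replacing $b^r$ by $b^r-\kappa$ completes the induction step. This proves surjectivity.

Let $b$ and $\tilde b$ have gauge equivalent restrictions. A gauge equivalence $\id+\psi$ of $Z$ extends to $Y$, by extending $\psi$ by zero. We may therefore assume that the restrictions are equal. Let $r$ be minimal with $b^r\neq\tilde b^r$. Then $b^r-\tilde b^r$ is a cocycle in $\mathcal K$, so it equals $[b^0,\psi]$, for some $\psi\in\mathcal K$ of degree zero and weight $-r$. Transport $b$ along the automorphism of the bar construction with components $\id+\psi$. This replaces $b^r$ by $b^r-[b^0,\psi]=\tilde b^r$, and it changes neither $b^0,\dots,b^{r-1}$ nor the restriction to $Z$. Repeat this for increasing $r$. The composite of the resulting gauge equivalences stabilizes in each arity, and it carries $b$ to $\tilde b$.
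\end{proof}

\subsection{The classification}
We can now prove the main theorem.

\begin{theorem}\label{thm:B}
In each of the cases (I) and (II), the $\Delta$-model $X_\Lambda$ of an admissible product is a deformation of $\cA(E,A)$, and $\Lambda\mapsto X_\Lambda$ induces a bijection
\[\{\text{admissible products on }A^{\op}\otimes B\}\longrightarrow\Def\big(\cA(E,A)\big).\]
The dual extension algebra corresponds to the trivial deformation. The products with $J\Delta=0$ correspond to the minimal deformations.
\end{theorem}
\begin{proof}
Consider the dg category $\End_\Lambda(Q\oplus\Lambda)$, whose $2n$ objects are the complexes $Qe_i$ and the projective modules $\Lambda e_i$. We contract it by using \eqref{eq:contraction} on $\End_\Lambda(Q)$, and the trivial contraction $(\id,\id,0)$ on the other three blocks. Theorem~\ref{thm:merkulov} yields a strictly unital $A_\infty$-category
\[Y_\Lambda=X\oplus\Hom_\Lambda(\Lambda,Q)\oplus\Hom_\Lambda(Q,\Lambda)\oplus\End_\Lambda(\Lambda).\]
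By \eqref{eq:merkulov}, its full subcategory on the objects $Qe_i$ is $X_\Lambda$. Its full subcategory on the objects $\Lambda e_i$ is the ordinary algebra $\Lambda^{\op}$, since the homotopy vanishes there.

The space
\[\End_\Lambda(Q\oplus\Lambda)=\Hom_S\big(V\oplus S,\,C\otimes(P\oplus B)\big)\]
does not depend on the product, and it is graded by weight through $C$. The maps $d_\ast$, $s_\ast$, $\iota_\ast$ and $\mpr$ do not depend on the product either, and they preserve weight. The product enters only through composition, and through $\delta$, which is composition with the element $d$ of weight zero. Composition is multiplication of matrices with entries in $\Lambda$. So, by Proposition~\ref{prop:algebras}, composition and $\delta$ differ from their counterparts for $\Lambda_0$ by maps which lower weight. By \eqref{eq:contraction} and \eqref{eq:merkulov}, the same holds for $\mi$, $\mh$ and all $m_k$. Thus, $Y_\Lambda$ is a deformation of $Y_{\Lambda_0}$. In particular, $X_\Lambda$ is a deformation of $X_{\Lambda_0}$, which equals $\cA(E,A)$ by Theorem~\ref{thm:A}.

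We next apply Lemma~\ref{lem:restriction} to $Y_{\Lambda_0}$. The endomorphism spaces of its objects are $e_iXe_i=K$ and $e_i\Lambda_0e_i$, and these lie in degree zero. The objects $\Lambda_0e_i$ generate, because $Q$ is a bounded complex of direct sums of them. The objects $Qe_i$ also generate, because each $\Lambda_0e_i$ is filtered by standard modules. Hence both restriction maps
\[\Def(\Lambda_0^{\op})\longleftarrow\Def(Y_{\Lambda_0})\longrightarrow\Def\big(\cA(E,A)\big)\]
are bijective. They send the class of $Y_\Lambda$ to the classes of $\Lambda^{\op}$ and $X_\Lambda$, respectively. By Proposition~\ref{prop:algebras}, the admissible products form a set of representatives for the left-hand side, and this gives the bijection. The last assertion follows from Proposition~\ref{prop:minimal}, since gauge equivalences preserve minimality.
\end{proof}

\begin{corollary}
An $A_\infty$-algebra over $S$ is a $\Delta$-model of some quasi-hereditary algebra if and only if it is quasi-isomorphic to a deformation of $\cA(\Ext_B^\ast(\LL,\LL),A)$ with the weights (II), for some directed algebras $B$ and $A$ with $\bar A^2=0$.
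\end{corollary}
\begin{proof}
Every quasi-hereditary algebra is Morita equivalent to one with an exact Borel subalgebra \cite{KKO}. Now apply Lemma~\ref{lem:borel} and Theorem~\ref{thm:B}.
\end{proof}

The terms of lower weight cannot be removed, even by a quasi-isomorphism which ignores weights.

\begin{corollary}\label{cor:converse}
A quasi-hereditary algebra $\Lambda$ has $\cA(E,A)$ as a $\Delta$-model if and only if it is Morita equivalent to $\cA(B,A^{\op})$, compatibly with the numbering of the simple modules. For a triangular product on $C\otimes B$, this happens if and only if $J\bar C=0$.
\end{corollary}
\begin{proof}
The conditions are sufficient by Theorem~\ref{thm:A}. Conversely, a $\Delta$-model determines the exact category $\mathcal F(\Delta)$, together with its objects $\Delta(i)$, by means of twisted complexes \cite[Section~7]{Kel01}. The projective objects of $\mathcal F(\Delta)$ are the projective modules \cite{DR}. Among the indecomposable ones, the projective cover $P(i)$ of $\Delta(i)$ is characterized by the property that $i$ is the least index $j$ with $\Hom_\Lambda(P(i),\Delta(j))\neq0$. Hence $\End_\Lambda(\bigoplus_iP(i))^{\op}\cong\Lambda_0$, with matching idempotents.

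If $\Lambda$ is given by a triangular product, then $P(i)$ is a summand of $\Lambda e_i$, and $\dim\Lambda=\dim\Lambda_0$. So $\Lambda e_i=P(i)$ for all $i$, and there is an isomorphism $\Lambda\cong\Lambda_0$ which fixes $S$. For $l<i$ and $l<j$, we have
\[(e_j\Lambda_0e_l)(e_l\Lambda_0e_i)\subset\Lambda_0J\cdot\bar C\Lambda_0=0.\]
The corresponding products therefore vanish in $\Lambda$, and $J\bar C=0$ follows.
\end{proof}

\section{Examples and an application}
\subsection{Two families of deformations}
The first example shows that the model $X_\Lambda$ need not be minimal.

\begin{example}
Let $B$ and $C$ be the path algebras of the arrows $\beta:1\to2$ and $c:2\to1$. The triangular products are given by $\beta c=te_2$, with $t\in K$. The space $A\otimes E$ has a basis $e_1,e_2,a,\varepsilon_\beta$, and $m_1(a)=-t\varepsilon_\beta$. For $t\neq0$, the cohomology is $S$, in agreement with the fact that the algebra is then semisimple.
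\end{example}

\begin{example}\label{ex:square}
Consider the quiver
\[\xymatrix@=0.6cm{2\ar[r]^-{\alpha}\ar[d]_-{c}&3\ar[d]^-{\gamma}\\1\ar[r]_-{\beta}&4.}\]
Let $B$ be the path algebra generated by $\alpha,\beta,\gamma$, and let $C$ be generated by $c$. The triangular products are the algebras $\Lambda_t$ with the relation $\beta c=t\gamma\alpha$, for $t\in K$. All of them satisfy $J\Delta=0$. The radical of the Yoneda algebra has a basis $a,\varepsilon_\alpha,\varepsilon_\beta,\varepsilon_\gamma$, and its square is zero. So this algebra is the dual extension of $E$ with $A$, for every $t$.

Let $v_\alpha,v_\beta,v_\gamma\in V_1$ correspond to the arrows of $B$. Then $\mi a$ sends $v_\beta$ to $s(\beta c)=t\gamma v_\alpha$, and $\mi\varepsilon_\alpha$ sends this element to $t\gamma$. As $s(t\gamma)=tv_\gamma$, Proposition~\ref{prop:model} gives
\[m_3(\varepsilon_\gamma,\varepsilon_\alpha,a)=\pm\,t\,\varepsilon_\beta.\]
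This lowers the weight (I) from $4$ to $0$. By Theorem~\ref{thm:B}, these structures represent all deformations of $\cA(E,A)$, and no two of them are gauge equivalent. Since $B$ is hereditary, $\cA(E,A)$ has no higher multiplications. By Corollary~\ref{cor:converse}, the $\Delta$-model of $\Lambda_t$ is formal only for $t=0$.
\end{example}

\subsection{Computing the box}
For an $S$-bimodule $W$, define $W^\vee$ by $e_jW^\vee e_i=\Hom_K(e_jWe_i,K)$. Let $X$ be a strictly unital minimal $\Delta$-model of $\Lambda$. Dualizing the maps $m_k:(X^1)^{\otimes k}\to X^2$ and summing them, with signs depending only on $k$, gives a map $\mu:(X^2)^\vee\to T_S((X^1)^\vee)$. By \cite{KKO}, the algebra
\[\widehat B=T_S\big((X^1)^\vee\big)/(\operatorname{im}\mu)\]
underlying the box of $\Lambda$ is a regular exact Borel subalgebra of an algebra $\widehat\Lambda$ Morita equivalent to $\Lambda$. Applied to $X=E$, this construction returns $B$; see \cite{Kel02}.

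Let $\mathbf A$ and $\mathbf B$ be the matrices with entries $\mathbf A_{ji}=\dim e_jAe_i$ and $\mathbf B_{ji}=\dim e_jBe_i$.

\begin{theorem}\label{thm:box}
For $\Lambda=\cA(B,A^{\op})$, we have
\[\widehat B\cong T_B\big(B\otimes\bar A^\vee\otimes J\big)\quad\text{and}\quad\widehat\Lambda\cong\End_\Lambda\Big(\bigoplus_j(\Lambda e_j)^{\oplus r_j}\Big)^{\op},\]
where $r_j$ is the sum of the $j$th row of the matrix $\mathbf U=\big(1-(\mathbf A-1)(\mathbf B-1)\big)^{-1}$.
\end{theorem}
\begin{proof}
Put $W=(E^1)^\vee$, $T=T_S(W)$ and $R=\mu((E^2)^\vee)\subset W\otimes T$, so that $B\cong T/(R)$. By Theorem~\ref{thm:A}, the algebra $\widehat B$ is generated by $W\oplus(\bar A^\vee\otimes W)$, subject to the relations
\[R\qquad\text{and}\qquad\bar A^\vee\otimes R\subset(\bar A^\vee\otimes W)\otimes T.\]
Imposing the first set of relations gives $T_B(B\otimes\bar A^\vee\otimes W\otimes B)$. Imposing the second replaces the right $B$-module $W\otimes B$ by
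\[(W\otimes T)/\big(W\otimes(R)+RT\big)=(W\otimes T)/(R)=J.\]
This proves the first isomorphism.

As an $S$-bimodule, $\widehat B$ is therefore $\bigoplus_{k\geq0}B\otimes(\bar A^\vee\otimes J)^{\otimes k}$, so $\dim e_l\widehat Be_i=(\mathbf{BU})_{li}$. By exactness of induction, this is the multiplicity of the $l$th standard module in $\widehat\Lambda e_i$. In the same way, the multiplicity of $\Delta(l)$ in $\Lambda e_j$ is $\mathbf B_{lj}$. Since $\mathbf B$ is invertible, the Morita equivalence takes $\widehat\Lambda e_i$ to $\bigoplus_j(\Lambda e_j)^{\oplus\mathbf U_{ji}}$. Summing over $i$ gives the second isomorphism.
\end{proof}

For general quasi-hereditary algebras, the numbers $r_j$ can be found recursively by the results of Conde \cite{Con}.

\begin{example}
Let $B=A=K\mathbb A_5/(\operatorname{rad}K\mathbb A_5)^3$. Then $\mathbf A=\mathbf B=1+x+x^2$, where $x$ is the shift matrix, with $x^5=0$. Hence $\mathbf U=1+x^2+2x^3+2x^4$, and $(r_1,\dots,r_5)=(1,1,2,4,6)$. The algebra $\widehat B$ is the one found in \cite[Section~8.1]{Thu}. The arXiv version of that article lists $r_5=7$. However, its quiver and relations leave five non-zero paths from $1$ to $5$, rather than the six drawn there, and this gives $r_5=6$.
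\end{example}

\end{document}
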